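\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Emin}{\mathcal{E}_N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Logarithmic equilibria on the sphere and their Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far from optimal a critical point of the logarithmic energy of~$N$ points on the two-dimensional sphere can be if its Morse index equals~$m$. The energy of such a point exceeds the minimum by at most
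$$C(N+m^2).$$
Every weak limit of the empirical measures differs from the uniform measure by at most~$\liminf m/N$ on each Borel set. For any~$\theta\in(0,1)$, we construct critical points with~$m/N\to\theta$ that attain the first bound up to an absolute factor and the second one exactly. As corollaries, we estimate the separation and the covering radius of saddle points and show that low sublevel sets of the energy carry the low-dimensional topology of the configuration space.
\end{abstract}

\section{Introduction}
The subject of this paper is the set of critical points of the logarithmic energy
\begin{equation}\label{Energy}
E(X)=\sum_{j\ne l}\log\frac{1}{|x_j-x_l|},\qquad X=(x_1,\ldots,x_N),\quad N\geq 2.
\end{equation}
The~$x_j$ are distinct points of the unit sphere~$S^2\subset\R^3$, which we call particles. A critical point of~$E$ is called an equilibrium. Its Morse index~$m(X)$ is the number of negative eigenvalues of the Hessian of~$E$ at~$X$. The global minimizers are known as elliptic Fekete points, and the seventh problem of Smale~\cite{Smale} asks for an efficient construction of configurations with almost minimal energy. The book~\cite{BHS} gives an account of the subject.

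Let~$\Emin$ be the minimum of~$E$, let~$\sigma$ be the area measure on~$S^2$ normalized to have mass one, and let~$\mu_X=\frac1N\sum_j\delta_{x_j}$. We will use the following estimate, see~\cite{Wagner} and~\cite{RSZ}; the next term of the expansion was obtained in~\cite{BS}.
\begin{Th}\label{Classical}
We have~$\Emin=I_0N^2-\frac12N\log N+O(N)$, where~$I_0=\frac12-\log 2$.
\end{Th}
In particular,~$\mu_X$ tends to~$\sigma$ weakly along any sequence of minimizers. Neither fact extends to all equilibria. The vertices of a regular~$N$-gon inscribed in a great circle form an equilibrium with~$E=-N\log N$, which exceeds~$\Emin$ by a quantity of order~$N^2$. This equilibrium is very unstable: its index is~$N-3$. At the other end of the scale, computations for~\eqref{Energy} and related energies reveal numerous local minima of nearly equal energy and networks of saddles that join them, see~\cite{CGSFH} and~\cite{MCCKW}.

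The problem is to describe what happens between these extremes: how large can the energy be, and how uneven can the distribution be, for an equilibrium of a given index? Bounds in terms of the index are classical for elliptic equations~\cite{BL}, and the relation between the energy and the topology of configuration spaces is one of the themes of Gromov's paper~\cite{Gromov}. Beltr\'an~\cite{Beltran} showed that~\eqref{Energy} has no local maxima. We know of no published estimate for the energy or the distribution of a saddle point of~\eqref{Energy} in terms of its index. The three theorems below provide such estimates and show that they are sharp. Unless stated otherwise, the sign~$\lesssim$ hides an absolute constant.

\begin{Th}\label{EnergyTheorem}
Every equilibrium~$X$ of~$N$ particles satisfies
\begin{equation}\label{MainInequality}
E(X)-\Emin\lesssim N+m(X)^2.
\end{equation}
\end{Th}

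\begin{Th}\label{LimitTheorem}
Let~$X_k$ be an equilibrium of~$N_k$ particles, where~$N_k\to\infty$, and let~$\mu_{X_k}\to\mu$ weakly. Then
\begin{equation}\label{TV}
|\mu(A)-\sigma(A)|\leq\liminf_{k\to\infty}\frac{m(X_k)}{N_k}\qquad\text{for every Borel set }A\subset S^2.
\end{equation}
\end{Th}

Thus, equilibria of index~$o(N)$ are uniformly distributed, and those of index~$O(\sqrt N)$ obey the asymptotic formula of Theorem~\ref{Classical}. Informally,~\eqref{TV} says that each misplaced particle costs one unstable direction.

\begin{Th}\label{SharpTheorem}
Let~$\theta\in(0,1)$. For every sufficiently large~$N$ there is an equilibrium~$X$ of~$N$ particles such that
\begin{equation}
m(X)=\lfloor\theta N\rfloor-3\qquad\text{and}\qquad E(X)-\Emin\geq\tfrac1{16}\,m(X)^2.
\end{equation}
As~$N\to\infty$, the measures~$\mu_X$ converge to a measure that gives mass~$\theta$ to a circle, so~\eqref{TV} becomes an equality for this circle.
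\end{Th}

\begin{Rem}
Since~$\theta$ is arbitrarily small, the term~$m^2$ in~\eqref{MainInequality} cannot be replaced by~$N^2\omega(m/N)$ with~$\omega(\theta)=o(\theta^2)$. We do not construct examples with~$m$ of the order of a smaller power of~$N$, and we do not claim that the term~$N$ is optimal.
\end{Rem}

The proof of Theorem~\ref{EnergyTheorem} gives local information as well. The symbol~$\nabla^2$ stands for the Hessian on the sphere.
\begin{Cor}\label{LocalCorollary}
Let~$X$ be an equilibrium of index~$m$. Then
\begin{equation}\label{Quadrature}
\Big|\sum_{j}\psi(x_j)-N\int_{S^2}\psi\,d\sigma\Big|\lesssim(m+1)\int_{S^2}|\nabla^2\psi|\,d\sigma,\qquad\psi\in C^\infty(S^2).
\end{equation}
Any cap free of particles has radius~$\lesssim\sqrt{(m+1)/N}$, and the distance between any two particles is~$\gtrsim1/\sqrt{(m+1)N}$.
\end{Cor}

\begin{Cor}\label{TopologicalCorollary}
There is an absolute constant~$C$ with the following property. If~$m\geq0$ is an integer and~$t>\Emin+C(N+m^2)$ is a regular value of~$E$, then the space of all configurations is obtained from~$\{E\leq t\}$, up to homotopy, by attaching cells of dimension greater than~$m$.
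\end{Cor}

Our main tool is a quadratic differential~$V$ built from the square of the field of the particles. Its poles cancel at an equilibrium. This idea goes back to Stieltjes, see Section~6.7 in~\cite{Szego}. It was developed for critical measures in harmonic external fields in~\cite{MFR}, and it appears as the stress-energy tensor in the study of limiting vorticities in~\cite{SS}. We relate the size of~$V$ to the Morse index. Where~$V$ is large, the particles line up in tight chains, and every particle of a chain is unstable in the transversal direction. A maximum principle shows that each peak of~$V$ is accompanied by sufficiently many such particles.

Section~\ref{S2} contains the construction for Theorem~\ref{SharpTheorem}; the later proofs do not depend on it. In Section~\ref{S3}, we introduce~$V$ and state the required bounds for it as Theorem~\ref{VTheorem}. That theorem and Theorem~\ref{LimitTheorem} are proved in Section~\ref{S4}. Theorem~\ref{EnergyTheorem} and the corollaries are deduced in Section~\ref{S5}.

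Throughout the paper,~$z$ is a stereographic coordinate on~$S^2$, whose origin may be put at any point. We write~$dA$ for the planar Lebesgue measure and~$\partial$,~$\db$ for the Wirtinger derivatives. Recall that
\begin{equation}\label{Chart}
|x-x'|^2=\frac{4|z-z'|^2}{(1+|z|^2)(1+|z'|^2)},\qquad d\sigma=\frac{dA}{\pi(1+|z|^2)^2}.
\end{equation}

\section{Sharpness}\label{S2}
We fix~$\theta$ and allow the constants in this section to depend on it. The plan is to place~$M=\lfloor\theta N\rfloor$ particles near a circle, to solve their equilibrium equations by the contraction principle, and to minimize the resulting energy over the positions of the other particles.

We begin with the limit measure. Let~$U^\mu(x)=-\int\log|x-y|\,d\mu(y)$ and~$I(\mu)=\int U^\mu\,d\mu$, so that~$U^\sigma\equiv I_0$. The function~$\tau=|z|^2/(1+|z|^2)$ is uniformly distributed with respect to~$\sigma$. If~$\mu$ is an axially symmetric probability measure and~$F(t)=\mu\{\tau\leq t\}$, then
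\begin{equation}\label{Radial}
\frac{dU^\mu}{d\tau}=\frac{\tau-F(\tau)}{2\tau(1-\tau)},\qquad I(\mu)=I_0+\int_0^1\frac{(F(\tau)-\tau)^2}{2\tau(1-\tau)}\,d\tau.
\end{equation}
The first formula is Gauss's law, and the second follows by integration by parts. Let~$\lambda_t$ be the uniform probability measure on the circle~$\{\tau=t\}$, let~$\nu_\theta$ be the restriction of~$\sigma$ to~$\{\tau\geq\theta\}$, and set
\begin{equation}
\mu_\theta=\theta\lambda_{\theta/2}+\nu_\theta,\qquad\Sigma=\{\tau\geq3\theta/4\}.
\end{equation}
The interval~$(0,\theta/2)$ alone in~\eqref{Radial} gives~$I(\mu_\theta)>I_0+\theta^2/16$.

\begin{Le}\label{Continuum}
Consider the measures~$\theta\lambda+\nu$, where~$\lambda$ is a probability measure on some circle~$\{\tau=t\}$ with~$0<t<3\theta/4$, and~$\nu$ is a measure of mass~$1-\theta$ on~$\Sigma$. Among them,~$\mu_\theta$ is the unique minimizer of~$I$. The potential~$U^{\mu_\theta}$ is constant on~$\{\tau\geq\theta\}$ and is strictly larger on~$\partial\Sigma$.
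\end{Le}
\begin{proof}
Let~$\mu^t=\theta\lambda_t+\nu_\theta$. By~\eqref{Radial},~$U^{\mu^t}$ is constant for~$\tau\geq\theta$ and strictly decreasing for~$t<\tau<\theta$. If~$\theta\lambda+\nu=\mu^t+\eta$ has finite energy, then~$\int U^{\mu^t}d\eta\geq0$. Therefore,~$I(\mu^t+\eta)\geq I(\mu^t)+I(\eta)$, and~$I(\eta)>0$ unless~$\eta=0$, because~$\eta$ has zero mass. Finally, the derivative of~$I(\mu^t)$ in~$t$ has the sign of~$t^2-(\theta-t)^2$.
\end{proof}

Write~$z=e^\zeta$. Take~$M$ particles with coordinates~$\zeta_j$,~$j\in\Z/M\Z$, and a configuration~$Y$ of~$N-M$ particles in~$\Sigma$. By~\eqref{Chart}, the total energy is
\begin{equation}\label{RingEnergy}
E(Y)-\sum_{j\ne l}\log\Big|2\sinh\frac{\zeta_j-\zeta_l}{2}\Big|+M\sum_j\Psi_Y(\zeta_j),
\end{equation}
where
\begin{equation}
\Psi_Y(\zeta)=\frac{M-1}{M}\log\cosh\re\zeta-\frac2M\sum_{y\in Y}\log|x(\zeta)-y|.
\end{equation}
Let the line~$\re\zeta=v_0$ correspond to~$\tau=\theta/2$. Fix a closed strip around this line whose image in~$S^2$ does not meet~$\Sigma$; the~$C^3$ norms below are taken on this strip. If~$\frac1N\sum_{y\in Y}\delta_y\to\nu_\theta$, then~$\Psi_Y$ tends in~$C^3$ to~$\Psi=\log\cosh\re\zeta+\frac2\theta U^{\nu_\theta}$. The latter function depends on~$\re\zeta$ only, and~$\Psi'=2\tau/\theta-1$. Hence
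\begin{equation}\label{PsiDerivatives}
\Psi'(v_0)=0,\qquad\Psi''(v_0)=2-\theta.
\end{equation}

For a sequence~$u_j=\sum_{-M/2<k\leq M/2}\hat u(k)e^{2\pi ijk/M}$, put
\begin{equation}
\|u\|_0=\sum_k|\hat u(k)|,\qquad\|u\|_1=\sum_k|k||\hat u(k)|.
\end{equation}
Let~$\U$ be the real linear space of complex sequences with~$\hat u(0)=0$ and~$\widehat{\re u}(\pm1)=0$. We substitute
\begin{equation}\label{Slice}
\zeta_j=v+\frac{2\pi ij}{M}+u_j,\qquad v\in\R,\quad u\in\U,
\end{equation}
into~\eqref{RingEnergy} and call the result~$E(u,v,Y)$. Let also~$\gamma=|v-v_0|+\|\Psi_Y-\Psi\|_{C^3}$.

\begin{Le}\label{Ring}
There exists~$\gamma_0>0$ such that for all large~$N$ and all~$(v,Y)$ with~$\gamma\leq\gamma_0$, the function~$E(\cdot,v,Y)$ has a critical point~$u(v,Y)\in\U$ that depends smoothly on~$(v,Y)$ and satisfies
\begin{equation}\label{RingBounds}
\|u(v,Y)\|_1\lesssim\gamma,\qquad\|u(v,Y)-u(v,Y')\|_1\lesssim\|\Psi_Y-\Psi_{Y'}\|_{C^3}.
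\end{equation}
On the ball~$\|u\|_1\leq\|u(v,Y)\|_1$, the second differential of~$E(\cdot,v,Y)$ is negative definite on the real sequences in~$\U$ and positive definite on the imaginary ones.
\end{Le}
\begin{proof}
The gradient of~\eqref{RingEnergy} with respect to the~$\zeta_j$ is~$M$ times the complex conjugate of
\begin{equation}
\mathcal F_j(u)=-\frac1M\sum_{l\ne0}\coth\Big(\frac{\pi il}{M}+\frac{\Delta_lu_j}{2}\Big)+2\partial\Psi_Y(\zeta_j),\qquad\Delta_lu_j=u_j-u_{j-l}.
\end{equation}
The linearization at a regular polygon is classical, see~\cite{Havelock}. By~\eqref{PsiDerivatives} and the identity
\begin{equation}\label{Sines}
\frac1M\sum_{l\ne0}\frac{\sin^2(\pi kl/M)}{\sin^2(\pi l/M)}=\omega_k:=|k|\Big(1-\frac{|k|}{M}\Big),
\end{equation}
the differential of~$\bar{\mathcal F}$ at~$u=0$, computed with~$v_0$ and~$\Psi$ in place of~$v$ and~$\Psi_Y$, is
\begin{equation}
\mathcal Lu=(2-\theta-\omega)\re u+i\omega\im u.
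\end{equation}
Here~$\omega$ is the Fourier multiplier with the symbol~$\omega_k$. We have~$\omega_k\geq|k|/2$ and, if~$M$ is large,
\begin{equation}\label{Gap}
2-\theta\leq(1-\theta/4)\omega_k\qquad\text{for }|k|\geq2.
\end{equation}
So~$\mathcal L$ is invertible on~$\U$ and~$\|\mathcal L^{-1}f\|_1\lesssim\|f\|_0$. We claim that, for small~$\eps$ and~$\gamma$, the remainder~$\mathcal R=\bar{\mathcal F}-\mathcal L$ satisfies
\begin{equation}\label{Remainder}
\|\mathcal R(0)\|_0\lesssim\gamma,\qquad\|\mathcal R(u)-\mathcal R(u')\|_0\lesssim(\eps+\gamma)\|u-u'\|_1\quad\text{if }\|u\|_1,\|u'\|_1\leq\eps.
\end{equation}

For the term with~$\Psi_Y$, this follows from the chain rule and the elementary inequalities
\begin{equation}
\|f\|_0\lesssim\max_j|f_j|+M\max_j|\Delta_1f_j|\lesssim|\hat f(0)|+\|f\|_1.
\end{equation}
To handle the sum, take~$|l|\leq M/2$ and expand each summand in powers of~$\Delta_lu$. The coefficients satisfy~$|c_q(l)|\leq(CM/|l|)^{q+1}$ and~$c_q(-l)=(-1)^{q+1}c_q(l)$. The part of degree~$q$ is, therefore,
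\begin{equation}\label{DegreeQ}
-\frac1{2M}\sum_{l\ne0}c_q(l)\Big((\Delta_lu)^q-(-\Delta_{-l}u)^q\Big).
\end{equation}
It vanishes for~$q=0$, and for~$q\geq1$ the difference of powers is divisible by~$\Delta_lu+\Delta_{-l}u$. The norm~$\|\cdot\|_0$ is submultiplicative,~$\|\Delta_lu\|_0\leq2\pi|l|M^{-1}\|u\|_1$, and
\begin{equation}
\sum_{l\ne0}\frac{M}{l^2}\|\Delta_lu+\Delta_{-l}u\|_0=\sum_k|\hat u(k)|\sum_{l\ne0}\frac{4M\sin^2(\pi kl/M)}{l^2}\lesssim\|u\|_1.
\end{equation}
Thus,~\eqref{DegreeQ} comes from a~$q$-linear map whose norm from~$\|\cdot\|_1$ to~$\|\cdot\|_0$ is at most~$C^q$. Summation over~$q\geq2$ proves~\eqref{Remainder}.

Let~$\Pi$ be the orthogonal projection onto~$\U$, which is bounded in~$\|\cdot\|_0$ uniformly in~$M$. We fix a small~$\eps$ and then take~$\gamma_0$ much smaller. The map~$u\mapsto-\mathcal L^{-1}\Pi\mathcal R(u)$ is then a contraction of the ball~$\|u\|_1\leq\eps$ in~$\U$. Its fixed point is the desired critical point. It satisfies~\eqref{RingBounds} and is smooth by the implicit function theorem.

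The second derivative of~\eqref{RingEnergy} in a direction~$\xi$ equals
\begin{equation}
\re\sum_{j\ne l}\frac{(\xi_j-\xi_l)^2}{4\sinh^2((\zeta_j-\zeta_l)/2)}+M\sum_j\Big((2-\theta)(\re\xi_j)^2+O(\gamma_0)|\xi_j|^2\Big),
\end{equation}
provided~$\|u\|_1\lesssim\gamma_0$. Each denominator is~$-4\sin^2(\pi(j-l)/M)(1+O(\gamma_0))$. If~$\xi$ is real or imaginary, all the numerators have the same sign, and the last assertion of the lemma follows from~\eqref{Sines} and~\eqref{Gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SharpTheorem}]
Let~$(v,Y)$ minimize~$\tilde E(v,Y)=E(u(v,Y),v,Y)$ under the constraints~$Y\subset\Sigma$ and~$\gamma\leq\gamma_0$, and let~$X$ be the corresponding configuration of~$N$ particles. We first show that the constraints are not active for large~$N$.

As a competitor, we take~$v_0$ and~$N-M$ points sampled independently from~$\nu_\theta/(1-\theta)$. For this choice, almost surely,~$\gamma\to0$ and~$N^{-2}\tilde E\to I(\mu_\theta)$, by the law of large numbers and~\eqref{RingBounds}. On the other hand, the concavity in Lemma~\ref{Ring} implies
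\begin{equation}
\tilde E(v,Y)\geq E\big(i\im u(v,Y),v,Y\big).
\end{equation}
On the right hand side, the first~$M$ particles lie exactly on a circle. Lower semicontinuity of the energy and Lemma~\ref{Continuum} now show that for the minimizers
\begin{equation}\label{Convergence}
\gamma\to0,\qquad\mu_X\to\mu_\theta,\qquad N^{-2}E(X)\to I(\mu_\theta).
\end{equation}

Suppose that for infinitely many~$N$ some particle~$y\in Y$ lies on~$\partial\Sigma$. Move it to any vacant point~$y'\in\Sigma$ and call the new configuration~$Y'$. Then~$\|\Psi_Y-\Psi_{Y'}\|_{C^3}\lesssim1/N$, so~$(v,Y')$ is admissible, and~$u(v,Y)$ changes by~$O(1/N)$. We have~$\|\mathcal F\|_0\lesssim\gamma+\|u\|_1=o(1)$, so this change of~$u$ affects the energy by~$o(N)$. With~$\mu'=\mu_X-\delta_y/N$, minimality gives
\begin{equation}
U^{\mu'}(y)\leq U^{\mu'}(y')+o(1)\qquad\text{uniformly in }y'\in\Sigma.
\end{equation}
Average this inequality in~$y'$ with respect to~$\nu_\theta/(1-\theta)$. Since~$U^{\nu_\theta}$ is continuous, the right hand side tends to the value of~$U^{\mu_\theta}$ on~$\{\tau\geq\theta\}$. By lower semicontinuity, the lower limit of the left hand side is at least the value of~$U^{\mu_\theta}$ on~$\partial\Sigma$. This contradicts Lemma~\ref{Continuum}.

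Hence~$(v,Y)$ is an unconstrained local minimum of~$\tilde E$, and~$X$ is critical for the restriction of~$E$ to the submanifold~\eqref{Slice} of codimension three. The infinitesimal rotations of the sphere are~$\dot\zeta=\bar ce^{-\zeta}+is+ce^{\zeta}$ with~$c\in\mathbb C$ and~$s\in\R$. At~$u=0$, they give
\begin{equation}
\widehat{\re\dot\zeta}(1)=c\cosh v,\qquad\widehat{\im\dot\zeta}(0)=s.
\end{equation}
Therefore, for small~$u$ they span a complement to the tangent space of~\eqref{Slice}. Since~$E$ is rotation invariant,~$X$ is an equilibrium, and the rotations lie in the kernel of the Hessian.

In the coordinates~$(u-u(v,Y),v,Y)$, the Hessian on~\eqref{Slice} is the direct sum of the Hessian in~$u$ and the non-negative Hessian of~$\tilde E$. By Lemma~\ref{Ring}, its index is the dimension of the space of real sequences in~$\U$, which is~$M-3$. It remains to combine~\eqref{Convergence}, Theorem~\ref{Classical}, and the inequality~$I(\mu_\theta)>I_0+\theta^2/16$.
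\end{proof}

\section{Preliminary estimates}\label{S3}
Let~$X$ be an equilibrium and let~$z_j$ be the coordinates of its particles. A particle at~$z=\infty$, if there is one, is omitted from the sums and products that involve the~$z_j$. Put
\begin{equation}
a(z)=\frac{\bar z}{1+|z|^2},\qquad b(z)=\frac{1}{(1+|z|^2)^2},\qquad P(z)=\prod_j(z-z_j).
\end{equation}
Then~$\partial a=-a^2$ and~$\db a=b$; in particular,~$a$ is~$1$-Lipschitz. By~\eqref{Chart}, the equilibrium equations read
\begin{equation}\label{Equilibrium}
\sum_{l\colon l\ne j}\frac{1}{z_j-z_l}=(N-1)a(z_j),
\end{equation}
and the Hessian of~$E$ is the quadratic form
\begin{equation}\label{Hessian}
Q(\xi)=\re\sum_{j\ne l}\frac{(\xi_j-\xi_l)^2}{(z_j-z_l)^2}+2(N-1)\sum_j\Big(b(z_j)|\xi_j|^2-\re\big(a(z_j)^2\xi_j^2\big)\Big).
\end{equation}
Let~$p(x)=\prod_j|x-x_j|^2$, which is a constant multiple of~$|P(z)|^2(1+|z|^2)^{-N}$. Away from the particles, we define
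\begin{equation}\label{DefV}
g=\frac{\partial p}{p}=\frac{P'}{P}-Na,\qquad V=\frac{\partial^2p+2a\,\partial p}{p}=g^2+\partial g+2ag.
\end{equation}
The numerator of~$V$ is the component~$\nabla^2p(\partial,\partial)$ of the spherical Hessian. So the forms~$g\,dz$ and~$V\,dz^2$ do not depend on the chart, and
\begin{equation}
\|g\|=(1+|z|^2)|g|,\qquad\|V\|=(1+|z|^2)^2|V|
\end{equation}
are functions on the sphere. Expanding~\eqref{DefV}, we get
\begin{equation}\label{ODE}
V=\frac{P''}{P}-2(N-1)a\frac{P'}{P}+N(N-1)a^2.
\end{equation}
By~\eqref{Equilibrium}, the residue of~$P''/P$ at~$z_j$ is~$2(N-1)a(z_j)$. Hence the poles cancel:
\begin{equation}\label{Cancellation}
V(z)=N(N-1)a(z)^2-2(N-1)\sum_j\frac{a(z)-a(z_j)}{z-z_j}.
\end{equation}
Evaluating at~$z=0$, which is an arbitrary point of the sphere, we obtain
\begin{equation}\label{Trivial}
\|V\|\leq2N^2.
\end{equation}
Formulas~\eqref{DefV} and~\eqref{Cancellation} also give the distributional identities
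\begin{equation}\label{Dbar}
\db g=\pi\sum_j\delta_{z_j}-Nb,\qquad\db V=-2(N-1)bg.
\end{equation}

\begin{Le}\label{PhiLemma}
Let~$\Lambda\geq\sqrt N$. The function~$\Phi_\Lambda=\log p+\log(\Lambda^2+\|g\|^2)$ is smooth on~$S^2$, and
\begin{equation}
(1+|z|^2)|\partial\Phi_\Lambda|\leq\frac{(\Lambda^2-N+\|V\|)\|g\|}{\Lambda^2+\|g\|^2}.
\end{equation}
\end{Le}
\begin{proof}
Up to a smooth positive factor,~$e^{\Phi_\Lambda}$ equals~$\Lambda^2|P|^2+(1+|z|^2)^2|P'-NaP|^2$. This does not vanish since the zeros of~$P$ are simple. It suffices to verify the inequality at~$z=0$, where~$\partial g=V-g^2$ and~$\db g=-N$. At this point,
\begin{equation}
\partial\Phi_\Lambda=g+\frac{\bar g(V-g^2)-Ng}{\Lambda^2+|g|^2}=\frac{(\Lambda^2-N)g+\bar gV}{\Lambda^2+|g|^2}.\qedhere
\end{equation}
\end{proof}

\begin{Le}\label{EnergyLemma}
We have
\begin{equation}
E(X)\leq I_0N^2-\frac12N\log N+N\log2+\frac12\int_{S^2}\|V\|\,d\sigma.
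\end{equation}
\end{Le}
\begin{proof}
Let~$\Phi=\Phi_{\sqrt N}$. In the chart centered at~$x_j$, we have~$|x-x_j|^2\|g\|^2\to4$ as~$x\to x_j$. Therefore,~$\sum_j\Phi(x_j)=N\log4-2E(X)$. By~\eqref{Dbar} and Lemma~\ref{PhiLemma},
\begin{equation}
\Big|\sum_j\Phi(x_j)-N\int\Phi\,d\sigma\Big|=\frac1\pi\Big|\int g\,\db\Phi\,dA\Big|\leq\int\|V\|\,d\sigma.
\end{equation}
It remains to use the bound~$\int\Phi\,d\sigma\geq\int\log p\,d\sigma+\log N=-2I_0N+\log N$.
\end{proof}

This reduces Theorem~\ref{EnergyTheorem} to an estimate of~$V$.
\begin{Th}\label{VTheorem}
For an equilibrium of index~$m$,
\begin{equation}\label{VBounds}
\int_{S^2}\|V\|\,d\sigma\lesssim N+m^2\qquad\text{and}\qquad\sup\|V\|\lesssim N(m+1).
\end{equation}
\end{Th}

\section{Unstable directions: proofs of Theorems~\ref{LimitTheorem} and~\ref{VTheorem}}\label{S4}
Choose a chart and a scale~$r\in(0,1]$. We put~$n=Nr^2$ and pass to the variable~$w=z/r$:
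\begin{equation}
\nu=\frac1n\sum_j\delta_{w_j},\qquad G(w)=\frac{g(rw)}{Nr},\qquad W(w)=\frac{V(rw)}{N^2r^2},\qquad\alpha(w)=\frac{a(rw)}{r},
\end{equation}
where~$w_j=z_j/r$. Let also~$\beta(w)=b(rw)$. The formulas of Section~\ref{S3} become
\begin{gather}
G(w)=\int\frac{d\nu(\zeta)}{w-\zeta}-\alpha(w),\qquad\frac{N}{N-1}W(w)=\alpha(w)^2-2\int\frac{\alpha(w)-\alpha(\zeta)}{w-\zeta}\,d\nu(\zeta),\label{Scaled1}\\
\db G=\pi\nu-\beta,\qquad\db W=-2\frac{N-1}{N}\beta G,\label{Scaled2}\\
W=G^2+\frac1n\partial G+\frac2N\alpha G\qquad\text{away from the particles}.\label{Scaled3}
\end{gather}
In the next two lemmas, we consider a sequence of equilibria, charts, and scales such that
\begin{equation}\label{Regime}
n\to\infty,\qquad r\text{ converges},\qquad W\text{ is uniformly bounded on }D=\{|w|<R\}.
\end{equation}
We omit the index of the sequence and mark the limits with the subscript~$\infty$. The constants in these two lemmas may depend on~$R$ and on the bound for~$W$. Uniform convergence of~$W$ refers to the complement of the particles.

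\begin{Le}\label{Compactness}
Along a subsequence, locally in~$D$, the measures~$\nu$ converge weakly to a measure~$\nu_\infty$ without atoms,~$G$ converges in~$L_1$ to a bounded function~$G_\infty$, and~$W$ converges uniformly to a continuous function~$W_\infty$. Moreover,
\begin{equation}\label{LimitSystem}
\db G_\infty=\pi\nu_\infty-\beta_\infty,\qquad\db W_\infty=-2\beta_\infty G_\infty,\qquad G_\infty^2=W_\infty\quad\text{a.e.}
\end{equation}
\end{Le}
\begin{proof}
Take~$\Lambda=Nr$, so that~$\Lambda^2=Nn\geq N$. By Lemma~\ref{PhiLemma}, the functions~$\tilde\varphi=(\Phi_\Lambda-\Phi_\Lambda(0))/n$ are uniformly Lipschitz in~$w\in D$. Set
\begin{equation}\label{SmallPhi}
\varphi=\frac1n\big(\log(\Lambda^2p)-\Phi_\Lambda(0)\big)=\tilde\varphi-\frac1n\log\Big(1+\frac{|G|^2}{\beta}\Big).
\end{equation}
Then~$\partial\varphi=G$, and the functions~$\varphi+|w|^2$ are subharmonic and uniformly bounded from above on~$D$. Cauchy's estimate gives
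\begin{equation}
\Lambda^2|P(0)|^2+|P'(0)|^2\leq2\Lambda^2\max_{|z|\leq1/\Lambda}|P|^2.
\end{equation}
Since~$(1+\Lambda^{-2})^N\leq e$, it follows that~$\max_{|w|\leq1/n}\varphi\geq-2/n$. A sequence of subharmonic functions on a domain that is locally bounded from above either tends to~$-\infty$ locally uniformly or has a subsequence that converges locally in~$L_1$ (Theorem~4.1.9 in~\cite{Hormander}). So we may assume that~$\varphi$ converges locally in~$L_1$. Then~$\nu$ converges weakly.

Let~$\chi$ be a cutoff function compactly supported in~$D$ and equal to one on a smaller disk~$D'$. Splitting~$\nu=\chi\nu+(1-\chi)\nu$ in~\eqref{Scaled1}, we get on~$D'$
\begin{equation}\label{Splitting}
\begin{aligned}
G&=\int\frac{\chi\,d\nu(\zeta)}{w-\zeta}-\alpha+H_1,\\
\frac{N}{N-1}W&=\alpha^2-2\int\frac{\alpha(w)-\alpha(\zeta)}{w-\zeta}\chi\,d\nu(\zeta)-2\alpha H_1+H_2,
\end{aligned}
\end{equation}
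where~$H_1$ and~$H_2$ are holomorphic. The function~$H_1$ is the~$\partial$-derivative of the harmonic function
\begin{equation}
\varphi-2\int\log|w-\zeta|\,\chi\,d\nu(\zeta)+r^{-2}\log(1+r^2|w|^2),
\end{equation}
which is bounded in~$L_1(D')$. Hence~$H_1$ is locally uniformly bounded, and then so is~$H_2$. Passing to a subsequence, we may assume that both converge. In particular,~$G$ converges locally in~$L_1$. Now~\eqref{SmallPhi} shows that~$\varphi$ and~$\tilde\varphi$ have the same limit. This limit is Lipschitz, so~$G_\infty$ is bounded and~$\nu_\infty$ has no atoms.

The kernel in the second line of~\eqref{Splitting} is bounded by one. Off the diagonal, it converges locally uniformly to a continuous kernel. Since~$\nu_\infty$ has no atoms, the integral converges locally uniformly to a continuous function, and the same holds for~$W$.

The first two identities in~\eqref{LimitSystem} follow from~\eqref{Scaled2}. By~\eqref{Scaled3}, the third will follow if~$n^{-1}\partial G\to0$ in measure. Locally in~$D'$, this function is bounded by~$n^{-2}\sum_j\chi(w_j)|w-w_j|^{-2}+O(1/n)$, and the sum has~$O(n)$ non-zero terms. The disks of radius~$1/n$ around the corresponding particles have total area~$O(1/n)$. The integral of the bound over the complement of these disks is~$O(n^{-1}\log n)$.
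\end{proof}

From now on, we work with such a subsequence and put~$\Omega=\{w\in D\mid W_\infty(w)\ne0\}$. To a particle with~$w_j\in\Omega$ we assign the complex number
\begin{equation}
h_j=\frac{\pi i}{Nr\sqrt{W_\infty(w_j)}};
\end{equation}
the choice of the square root is immaterial.

\begin{Le}\label{Chains}
Let~$K\subset\Omega$ be compact. Uniformly over~$j$ with~$w_j\in K$, the point sets~$\{(z_l-z_j)/h_j\}_l$ converge to~$\Z$ on bounded subsets of the plane, counting multiplicity, and
\begin{equation}\label{Diagonal}
h_j^2\sum_{l\colon l\ne j}\frac{1}{(z_j-z_l)^2}\to\frac{\pi^2}{3}.
\end{equation}
\end{Le}
\begin{proof}
It suffices to consider a sequence of particles~$w_j$ that tends to a point~$w_*\in K$. Let~$\lambda^2=W_\infty(w_*)$. Consider the entire function
\begin{equation}
f(t)=c\,e^{-\alpha(w_j)t}P\big(z_j+rt/n\big),
\end{equation}
where~$c$ is chosen so that~$f'(0)=1$. Its zeros are~$t_l=n(w_l-w_j)$. With~$w=w_j+t/n$, we have~$f'/f=G(w)+\eps$, where~$\eps=\alpha(w)-\alpha(w_j)=O(|t|/n)$. By~\eqref{Scaled3},
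\begin{equation}
\frac{f''}{f}=(G+\eps)^2+\frac1n\partial(G+\alpha)=W+\Big(2\eps-\frac{2\alpha}{N}\Big)G+\eps^2+\frac1n\partial\alpha.
\end{equation}
Thus,~$|f''-\lambda^2f|\leq o(1)(|f|+|f'|)$ on each fixed disk. Gronwall's inequality along rays shows that the functions~$f$ are locally uniformly bounded. Any limit function solves~$f''=\lambda^2f$ with~$f(0)=0$ and~$f'(0)=1$, so~$f\to\lambda^{-1}\sinh\lambda t$. Hurwitz's theorem gives the first assertion. For the second, note that
\begin{equation}
\sum_{l\colon l\ne j}t_l^{-2}=-\Big(\frac{f'}{f}-\frac1t\Big)'(0)\to-\frac{\lambda^2}{3}.\qedhere
\end{equation}
\end{proof}

On~$K$, we have~$N|h_j|^2=O(1/n)$. Let~$\xi^j$ be the variation that moves only the~$j$-th particle, with velocity~$ih_j$. By~\eqref{Hessian} and~\eqref{Diagonal}, the symmetric bilinear form associated with~$Q$ satisfies
\begin{equation}\label{Entries}
Q(\xi^j,\xi^j)=-\frac{2\pi^2}{3}+o(1),\qquad|Q(\xi^j,\xi^l)|\leq\frac{2|h_j||h_l|}{|z_j-z_l|^2},\quad l\ne j.
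\end{equation}

\begin{proof}[Proof of Theorem~\ref{LimitTheorem}]
We may assume that~$m/N$ converges. Take~$r=1$. By~\eqref{Trivial}, the conditions~\eqref{Regime} hold for every~$R$ and in every chart. So~$\mu$ has no atoms. Fixing a chart and passing to a diagonal subsequence, we obtain~\eqref{LimitSystem} on the whole plane, where the first identity reads~$\db G_\infty=\pi(\mu-\sigma)$. We will prove that
\begin{equation}\label{TwoClaims}
\mu=\sigma\ \text{ on }\mathbb C\setminus\Omega\qquad\text{and}\qquad\mu(\Omega)\leq\lim m/N.
\end{equation}
These statements imply~$\mu(A)-\sigma(A)\leq\lim m/N$. The bound from below follows by taking complements.

We start with the first claim. Since~$\db W_\infty$ is locally bounded,~$\nabla W_\infty$ is locally square summable. Let~$T_\eps(\zeta)=\zeta(\eps^2+|\zeta|^2)^{-1/4}$. This map preserves orientation, and both singular values of its differential are comparable to~$(\eps+|\zeta|)^{-1/2}$. The Jacobian of~$F=T_\eps\circ W_\infty$ is
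\begin{equation}
J_F=J_{T_\eps}(W_\infty)\big(|\partial W_\infty|^2-|\db W_\infty|^2\big).
\end{equation}
For a cutoff function~$\chi$, integration by parts gives~$|\int\chi^2J_F|\lesssim\int\chi|\nabla\chi||F||\nabla F|$. Also,~$|F|^2\leq|W_\infty|$, and~$|\db W_\infty|^2\leq4|W_\infty|$ by~\eqref{LimitSystem}. After the Cauchy--Schwarz inequality and absorption, we get
\begin{equation}
\int\chi^2\frac{|\nabla W_\infty|^2}{\eps+|W_\infty|}\,dA\lesssim\int\big(\chi^2+|\nabla\chi|^2|W_\infty|\big)\,dA.
\end{equation}
Consequently,~$|\nabla W_\infty||W_\infty|^{-1/2}$ is summable over bounded subsets of~$\Omega$.

Let~$\eta$ be a smooth function that equals one on~$[0,1]$ and vanishes on~$[2,\infty)$, and let~$\psi$ be a test function. The function~$\psi\,\eta(|W_\infty|/\eps)$ is continuous and has a summable gradient, so we may test the equation for~$G_\infty$ against it:
\begin{equation}
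\Big|\int\psi\,\eta\big(|W_\infty|/\eps\big)\,d(\mu-\sigma)\Big|\lesssim\sqrt\eps\int|\nabla\psi|\,dA+\int\limits_{\eps<|W_\infty|<2\eps}|\psi|\frac{|\nabla W_\infty|}{|W_\infty|^{1/2}}\,dA.
\end{equation}
The right hand side tends to zero with~$\eps$. This proves the first claim in~\eqref{TwoClaims}.

To prove the second, fix a compact set~$K\subset\Omega$ and a large number~$L$. The constants below depend on~$K$ and~$W_\infty$, but not on~$L$. Let~$J$ be the set of indices~$j$ with~$z_j\in K$. For such~$j$, the numbers~$N|h_j|$ are bounded from above and away from zero. Write the matrix~$(Q(\xi^j,\xi^l))_{j,l\in J}$ as~$B'+B''$, where~$B'$ retains the entries with~$N|z_j-z_l|\leq L$.

By Lemma~\ref{Chains} and~\eqref{Entries}, the absolute values of the off-diagonal entries in a row of~$B'$ sum to at most~$4\sum_{1\leq q\leq CL}q^{-2}+o(1)$. Comparing this with the diagonal entries, we see that all the eigenvalues of~$B'$ are eventually below~$-c/L$ for some~$c>0$. Next, for large~$N$ and every~$j\in J$,
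\begin{equation}
\sum_{l\in J}|B''_{jl}|^2\lesssim\sum_{l\in J\colon N|z_j-z_l|>L}\big(N|z_j-z_l|\big)^{-4}\lesssim L^{-3}.
\end{equation}
Indeed, the terms with~$N|z_j-z_l|\leq L^2$ are controlled by Lemma~\ref{Chains}. The other terms contribute~$O(L^{-4})$, because the mutual distances of the particles in~$K$ are~$\gtrsim1/N$ by the same lemma. Hence~$B''$ has~$O(|J|/L)$ eigenvalues greater than~$c/L$. The matrix~$B'+B''$ is negative definite on the span of the other eigenvectors of~$B''$, so~$m\geq(1-C/L)|J|$. We let~$N\to\infty$, then~$L\to\infty$, and finally exhaust~$\Omega$ by the interiors of compact sets.
\end{proof}

For Theorem~\ref{VTheorem}, we have to add up the contributions of chains that live at different scales. A cruder count, which involves no limits, is convenient for this. Let~$\rho_j$ be the distance from~$x_j$ to the nearest other particle, and let~$B(x,\rho)=\{y\in S^2\mid|x-y|<\rho\}$.
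\begin{Def}
A particle~$x_j$ is unstable if there is a variation~$\xi$ that moves only this particle, has length at most~$\rho_j$ as a tangent vector to~$S^2$, and satisfies~$Q(\xi)=-1$.
\end{Def}

\begin{Le}\label{Counting}
The number of unstable particles is~$\lesssim m(X)$.
\end{Le}
\begin{proof}
Suppose there are~$s$ unstable particles, and let~$A$ be the matrix of~$Q$ on the corresponding~$s$ variations. Then~$A_{jj}=-1$. Formulas~\eqref{Hessian} and~\eqref{Chart} give~$|A_{jl}|\leq2\rho_j\rho_l|x_j-x_l|^{-2}$ for~$l\ne j$. The caps~$B(x_l,\rho_l/2)$ are disjoint, and for~$l\ne j$ the distance to~$x_j$ is comparable to~$|x_j-x_l|$ on the~$l$-th cap. Therefore,
\begin{equation}
\sum_{l\colon l\ne j}A_{jl}^2\lesssim\rho_j^2\int\limits_{|y-x_j|\geq\rho_j/2}\frac{d\sigma(y)}{|y-x_j|^4}\lesssim1.
\end{equation}
Since~$A$ has at most~$m$ negative eigenvalues,~$s=-\tr A\leq(m\tr A^2)^{1/2}\lesssim(ms)^{1/2}$.
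\end{proof}

The proof of the next lemma ends with the non-degeneracy argument from the theory of the obstacle problem, see~\cite{Caffarelli}.
\begin{Le}\label{Peak}
There are positive absolute constants~$r_0$,~$n_0$, and~$c_0$ with the following property. If~$r\leq r_0$,~$n\geq n_0$,~$|W(0)|=1$, and~$|W|\leq4$ on~$\{|w|<2\}$, then this disk contains at least~$c_0n$ unstable particles.
\end{Le}
\begin{proof}
Otherwise, there is a sequence that satisfies~\eqref{Regime} with~$R=2$ and~$r\to0$, for which the disk contains~$o(n)$ unstable particles. Then~$\beta_\infty=1$,~$|W_\infty|\leq4$, and~$|W_\infty(0)|=1$.

Let~$K\subset\Omega$ be compact. For~$w_j\in K$, the variation~$\xi^j/2$ has length~$(1+o(1))\rho_j/2$ by Lemma~\ref{Chains}, and~$Q(\xi^j/2)\to-\pi^2/6<-1$ by~\eqref{Entries}. So all the particles in~$K$ are eventually unstable. It follows that~$\nu_\infty(\Omega)=0$.

By~\eqref{LimitSystem},~$\db G_\infty=-1$ on~$\Omega$. Thus,~$G_\infty$ is harmonic there, and
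\begin{equation}
\partial\db|W_\infty|=\partial\db|G_\infty|^2=|\partial G_\infty|^2+|\db G_\infty|^2\geq1.
\end{equation}
The function~$|W_\infty|-|w|^2$ is, therefore, subharmonic on~$\Omega\cap\{|w|<1.9\}$. It equals one at the origin. On the boundary of this set, it does not exceed~$4-1.9^2<1$. This contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{VTheorem}]
Define the function~$\ell=\|V\|^{1/2}/N$ away from the particles. We first note that~$\sup\ell\leq r_0$, provided~$N$ is sufficiently large and~$m/N$ is sufficiently small. If this were false, then after rotations we would have a sequence with~$N\to\infty$,~$m/N\to0$, and~$\ell>r_0$ at~$z=0$. By Theorem~\ref{LimitTheorem},~$\mu_X\to\sigma$, so~$N^{-1}\log p$ tends to a constant in~$L_1$. Lemma~\ref{Compactness} with~$r=1$ then gives~$G_\infty=0$ and~$W_\infty=0$, whereas~$|W(0)|>r_0^2$.

If~$N$ is bounded or~$m\gtrsim N$, then~\eqref{VBounds} follows from~\eqref{Trivial}. We may thus assume that~$\sup\ell\leq r_0$.

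Call a point~$y$ a peak if~$N\ell(y)^2\geq n_0$ and~$\ell\leq2\ell(y)$ on~$B(y,4\ell(y))$. At a peak, Lemma~\ref{Peak} applies with~$r=\ell(y)$ in the chart centered at~$y$. So the cap~$B(y,4\ell(y))$ contains at least~$c_0N\ell(y)^2$ unstable particles.

Peaks are found by the doubling argument, as in~\cite{PQS}. Start with any point~$x$ such that~$N\ell(x)^2\geq n_0$. As long as the current point~$y$ is not a peak, move to a point of~$B(y,4\ell(y))$ where~$\ell$ exceeds~$2\ell(y)$. Since~$\ell$ is bounded, the process stops at a peak~$y$. Summing a geometric series, we get~$x\in B(y,4\ell(y))$, and clearly~$\ell(x)\leq\ell(y)$.

By the Vitali covering lemma, there are peaks~$y_k$ with~$r_k=\ell(y_k)$ such that the caps~$B(y_k,4r_k)$ are disjoint, and for every~$x$ as above there is~$k$ with~$x\in B(y_k,20r_k)$ and~$\ell(x)\leq2r_k$. Lemma~\ref{Counting} gives
\begin{equation}
\sum_kNr_k^2\lesssim m.
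\end{equation}
Consequently,~$\sup\|V\|\leq n_0N+4N^2\sum_kr_k^2\lesssim N(m+1)$, and
\begin{equation}
\int_{S^2}\|V\|\,d\sigma\lesssim N+\sum_k(Nr_k^2)^2\leq N+\Big(\sum_kNr_k^2\Big)^2\lesssim N+m^2.\qedhere
\end{equation}
\end{proof}

\section{End of the proofs and final remarks}\label{S5}
\begin{proof}[Proof of Theorem~\ref{EnergyTheorem}]
Lemma~\ref{EnergyLemma} and Theorem~\ref{Classical} yield~$E(X)-\Emin\lesssim N+\int\|V\|\,d\sigma$. The integral is estimated in Theorem~\ref{VTheorem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LocalCorollary}]
Suppose first that~$\psi$ is compactly supported in a chart. Two integrations by parts based on~\eqref{Dbar} give
\begin{equation}
\sum_j\psi(x_j)-N\int\psi\,d\sigma=-\frac{1}{2\pi(N-1)}\int V\,\db\big(b^{-1}\db\psi\big)\,dA.
\end{equation}
Since~$b\,\db(b^{-1}\db\psi)=\nabla^2\psi(\db,\db)$, the measure integrated on the right hand side does not depend on the chart, and its modulus is~$\lesssim\|V\||\nabla^2\psi|\,d\sigma$. A partition of unity extends the identity to all~$\psi$. Now~\eqref{Quadrature} follows from Theorem~\ref{VTheorem}.

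If a cap of radius~$\rho$ is free of particles, we apply~\eqref{Quadrature} to a standard bump function supported in it and get~$N\rho^2\lesssim m+1$.

To prove the separation bound, put a particle at~$z=0$. Let~$\Lambda^2=N+\sup\|V\|$ and~$\rho=1/(4\Lambda)$. By~\eqref{ODE},~$|P''|\leq2N\rho|P'|+\Lambda^2|P|$ on the disk~$|z|\leq\rho$. Since~$P(0)=0$, on this disk we have
\begin{equation}
\max|P'-P'(0)|\leq3\Lambda^2\rho^2\max|P'|\leq\frac13\max|P'|.
\end{equation}
Hence~$|P'-P'(0)|\leq|P'(0)|/2$, and~$P$ has no other zeros in the disk. By Theorem~\ref{VTheorem},~$\Lambda^2\lesssim N(m+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{TopologicalCorollary}]
Let~$C$ be the constant in~\eqref{MainInequality}. The sublevel sets of~$E$ are compact, and the critical values are bounded by Theorem~\ref{EnergyTheorem}, since the index never exceeds~$2N$. So the critical points in~$\{E>t\}$ form a compact set. By the same theorem, each of them has index greater than~$m$. The property of having more than~$m$ negative eigenvalues is open. Therefore, a~$C^2$-small perturbation of~$E$ supported near this compact set makes all the critical points above the level~$t$ non-degenerate and keeps their indices greater than~$m$. The assertion now follows from Morse theory, see~\S3 in~\cite{Milnor}.
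\end{proof}

\begin{Rem}
The equilibria constructed in Section~\ref{S2} leave an empty cap of measure~$\theta/2-o(1)$, and neighboring particles of the ring are at distance comparable to~$\sqrt\theta/M$. So none of the three bounds in Corollary~\ref{LocalCorollary} can be improved by a factor that tends to zero with~$m/N$.
\end{Rem}

\begin{Rem}
Formula~\eqref{Cancellation} and the proof of Lemma~\ref{Chains} rely on the kernel being logarithmic and on the complex structure of~$S^2$. We make no claims about other Riesz energies or about spheres of higher dimension.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BL} A.~Bahri and P.-L.~Lions. Solutions of superlinear elliptic equations and their Morse indices. \emph{Comm. Pure Appl. Math.}, 45, 1992.

\bibitem{Beltran} C.~Beltr\'an. Harmonic properties of the logarithmic potential and the computability of elliptic Fekete points. \emph{Constr. Approx.}, 37, 2013.

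\bibitem{BS} L.~B\'etermin and E.~Sandier. Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere. \emph{Constr. Approx.}, 47, 2018.

\bibitem{BHS} S.~V.~Borodachov, D.~P.~Hardin, and E.~B.~Saff. \emph{Discrete energy on rectifiable sets}. Springer, 2019.

\bibitem{Caffarelli} L.~A.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4, 1998.

\bibitem{CGSFH} M.~Calef, W.~Griffiths, A.~Schulz, C.~Fichtl, and D.~Hardin. Observed asymptotic differences in energies of stable and minimal point configurations on~$S^2$ and the role of defects. \emph{J. Math. Phys.}, 54, 2013.

\bibitem{Gromov} M.~Gromov. Morse spectra, homology measures, spaces of cycles and parametric packing problems. In \emph{What's next? The mathematical legacy of William P. Thurston}. Princeton University Press, 2020.

\bibitem{Havelock} T.~H.~Havelock. The stability of motion of rectilinear vortices in ring formation. \emph{Phil. Mag.}, 11, 1931.

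\bibitem{Hormander} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{MFR} A.~Mart\'inez-Finkelshtein and E.~A.~Rakhmanov. Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials. \emph{Comm. Math. Phys.}, 302, 2011.

\bibitem{MCCKW} D.~Mehta, J.~Chen, D.~Z.~Chen, H.~Kusumaatmaja, and D.~J.~Wales. Kinetic transition networks for the Thomson problem and Smale's seventh problem. \emph{Phys. Rev. Lett.}, 117, 2016.

\bibitem{Milnor} J.~Milnor. \emph{Morse theory}. Princeton University Press, 1963.

\bibitem{PQS} P.~Pol\'a\v{c}ik, P.~Quittner, and Ph.~Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. \emph{Duke Math. J.}, 139, 2007.

\bibitem{RSZ} E.~A.~Rakhmanov, E.~B.~Saff, and Y.~M.~Zhou. Minimal discrete energy on the sphere. \emph{Math. Res. Lett.}, 1, 1994.

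\bibitem{SS} E.~Sandier and S.~Serfaty. \emph{Vortices in the magnetic Ginzburg--Landau model}. Birkh\"auser, 2007.

\bibitem{Smale} S.~Smale. Mathematical problems for the next century. \emph{Math. Intelligencer}, 20, 1998.

\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{Wagner} G.~Wagner. On the product of distances to a point set on a sphere. \emph{J. Austral. Math. Soc. Ser. A}, 47, 1989.

\end{thebibliography}

\end{document}
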